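\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newenvironment{proof}{\noindent{\bf Proof}: }{\par\medskip}
\newcommand{\done}[1]{\hfill\rule{1ex}{1ex}$_{\ref{#1}}$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\title{GENERIC AUTOMORPHISMS, EXPANSIONS, AND THE STRONG ORDER PROPERTIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model complete theory \underline{has generic automorphisms} if the theory of
its models with a distinguished automorphism has a model companion. Kikyo and
Shelah proved that the strict order property rules this out. We determine how
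far down Shelah's hierarchy their theorem extends. In a theory with generic
automorphisms, a formula with an infinite chain can omit closed walks of only
finitely many lengths, and any finite set of lengths can be omitted. For each
$n\geq 3$ some theory with generic automorphisms has $\SOP_n$ and not
$\SOP_{n+1}$. Another has $\TP_2$ and every $\SOP_n$ at once. The examples
come from a general theorem: the generic model of a bounded Horn theory with
amalgamation, for instance a Henson graph, has an expansion whose theory has
generic automorphisms.
\end{abstract}

\section{Introduction}

The place of generic automorphisms in the classification hierarchy is well
understood at its two ends. A stable theory which has them cannot have the
finite cover property (f.c.p.), and no theory with the strict order property
has them. In between lie the levels marked by the tree properties and by
$\SOP_3,\SOP_4,\dots$. How far down this scale does the negative result
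reach? Must a theory with generic automorphisms be simple, or at least fail
$\TP_2$, or fail some $\SOP_n$? We show that each of these questions has a
negative answer, and we find the exact point on the scale of order properties
at which the obstruction begins.

\begin{definition}
For a theory $T$, let $T_\sigma$ consist of $T$ and axioms saying that a new
unary function symbol $\sigma$ is an automorphism. A model complete theory $T$
\underline{has generic automorphisms} if $T_\sigma$ has a model companion.
\end{definition}

The standard example is the theory of algebraically closed fields \cite{CH};
the general stable case was taken up in \cite{CP}. Kudaibergenov excluded the
stable theories with the f.c.p.\ (see \cite{Ki}), and Baldwin and Shelah
\cite{BS} characterized the stable theories with generic automorphisms. The
published results on unstable theories that we know are all negative. Kikyo
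\cite{Ki} excluded those without the independence property, and those for which
$T_\sigma$ has amalgamation, such as the random graph. Beyarslan and Kowalski
\cite{BK} recently applied the second criterion to PAC fields. Kikyo and
Shelah \cite{KS} excluded the strict order property. They pose the general
problem of deciding which theories have generic automorphisms, and record
Pillay's conjecture that the f.c.p., and hence instability, is always an
obstruction. By our results this conjecture is false even when instability is
strengthened to the tree property, to $\TP_2$, or to all the $\SOP_n$ together.

Our construction resembles one by Baldwin, Grossberg and Shelah \cite{BGS}. To control
the saturation of models of $T$, they pass to an expansion $T_1$ in which one
element $x$ codes a whole set of indiscernibles as the range of $F(x,\cdot)$.
A uniform finite bound, coming from the failure of the f.c.p., makes their
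demands on $F$ first order. The infinitary condition that we must control is
``$b=\sigma^n a$ for some $n$''. Our expansion has unary functions $s$ and $f$,
so that one element $c$ with $\sigma c=sc$ codes the whole orbit of $f(c)$ as
the range of $i\mapsto f(s^ic)$. An atomic relation between such codes replaces
the infinite disjunction, and a uniform finite bound makes the remaining demands
first order. There is a new difficulty: the axioms of $T_1$ may not mention
$\sigma$, yet they must force the codes to behave correctly under every
automorphism. We achieve this with colourings in three colours.

We write finite tuples as single letters, and maps act on them coordinatewise.
``Existentially closed'' is shortened to e.c. Relation symbols have positive
arity, and the empty structure is allowed as a base for amalgamation. A
\underline{fact} is a statement $R(a)$ with $R$ a relation symbol other than
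equality. Homomorphisms preserve facts and need not be injective.

A formula $\phi(x,y)$ without parameters has an \underline{infinite chain} if
there are $a_i$, $i<\omega$, with $\phi(a_i,a_j)$ for $i<j$. A
\underline{closed walk} of length $n$ is a sequence $b_0,\dots,b_{n-1}$ with
$\phi(b_j,b_{j+1})$ for all $j$ modulo $n$. For $n\geq3$, a complete theory has
$\SOP_n$ if in some model some formula has an infinite chain and no closed walk
of length $n$ \cite{Sh}.

The theories we expand are given by rules. The bound in the next definition
plays the part of the bound in \cite{BGS}.

\begin{definition}\label{rules}
Fix a finite relational language. A \underline{rule} is the universal closure
of a formula $\alpha_1\wedge\dots\wedge\alpha_m\to\beta$, where $m\geq1$, the
$\alpha_j$ are atomic formulas other than equations, and $\beta$ is either
$\bot$ or such an atomic formula whose variables all occur on the left. A set
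$H$ of rules is \underline{bounded} if there is an integer $k$ such that any
fact, or $\bot$, which is derivable by the rules from a set of facts is
derivable from at most $k$ of them. It is \underline{amalgamable} if its models
have the amalgamation property. In that case $T(H)$ denotes the theory of the
Fra\"{\i}ss\'e limit of its finite models, which is the model companion of $H$.
\end{definition}

The random graph and the generic $K_n$-free graphs are of this form. Adding
points which occur in no fact preserves $H$. Call a set of facts
\underline{consistent} if $\bot$ is not derivable from it. Its
\underline{closure}, the set of derivable facts, is then a model of $H$ on the
same universe, invariant under all symmetries of the given set. If a set of
facts maps homomorphically into a model of $H$, then it is consistent and the
same map is a homomorphism on the closure. So for amalgamable $H$ we have:
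\begin{itemize}
\item[$(*)$] Let $N$ and $B_j$ ($j\in J$) be models of $H$. Suppose each
$B_j\cap N$ is a common substructure and the sets $B_j\setminus N$ are pairwise
disjoint. Then the union of their facts is consistent, and its closure induces
the given structure on $N$ and on each $B_j$.
\end{itemize}
Indeed, repeated amalgamation maps the union into a model of $H$ by a map which
embeds $N$ and each $B_j$.

We rely on two classical results. The first is in Chapter 8 of \cite{Ho}.

\begin{fact}\label{ec}
Let $T$ be an $\forall\exists$ theory. Every model of $T$ extends to an e.c.\
model, and elementary substructures of e.c.\ models are e.c. A theory
$T^*\supseteq T$ is the model companion of $T$ if and only if all its models are
e.c.\ models of $T$ and every model of $T$ embeds in one of them. If $T$ is
universal and has amalgamation, its model companion, if there is one, is
complete and eliminates quantifiers.
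\end{fact}

The second is the simplest case of the Feferman--Vaught theorem \cite{FV}.

\begin{fact}\label{fv}
Fix a structure $E$ and a language $L$. Consider a formula about the
many-sorted disjoint union of an $L$-structure $N$ with $E$, having parameters
in $E$ and free variables in the sorts of $N$. It is equivalent to an
$L$-formula which does not depend on $N$.
\end{fact}

\section{The hierarchy of omitted cycles}

We measure an order property by the set of lengths of closed walks that it
forbids. A strict partial order forbids all of them, and this top level is the
known one.

\begin{fact}[\cite{KS}]\label{ks}
If some model of a model complete theory $T$ has the strict order property, then
$T$ does not have generic automorphisms.
\end{fact}

\begin{theorem}\label{walks}
For a set $W$ of positive integers the following conditions are equivalent.
\begin{enumerate}
\item $W$ is finite.
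\item There is a countable complete theory with quantifier elimination and
generic automorphisms, in a model of which some formula has an infinite chain
and no closed walk with length in $W$.
\item There is a model complete theory with generic automorphisms, in a model of
which some formula has an infinite chain and no closed walk with length in $W$.
\end{enumerate}
\end{theorem}

Condition (2) is a special case of (3). The next lemma gives (3) implies (1).
Its proof is that of Fact~\ref{ks}, rearranged to avoid transitivity. The
substance of the theorem is (1) implies (2), which will follow from
Lemma~\ref{cycles} and Theorem~\ref{main}.

\begin{lemma}\label{necessary}
Let $T$ have generic automorphisms and let $\phi(x,y)$ have an infinite chain in
$M_0\models T$. Then $\phi$ has closed walks of all sufficiently large lengths
in $M_0$.
\end{lemma}

\begin{proof}
Some model elementarily equivalent to $M_0$ has an indiscernible chain
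$\langle a_i:i\in\Z\rangle$ and an automorphism with $\sigma a_i=a_{i+1}$.
Extend it to a model $(M,\sigma)$ of the model companion of $T_\sigma$. Then
$M\equiv M_0$. Put
\[
\psi(z):=\exists y\,[\phi(a_0,y)\wedge\phi(\sigma y,y)\wedge\phi(y,z)].
\]
A witness $y$ for $\psi(a_n)$ gives the closed walk
$a_n,\sigma^ny,\sigma^{n-1}y,\dots,y$ of length $n+2$. So suppose that
$\psi(a_n)$ fails for infinitely many $n\geq0$. By compactness, an elementary
extension $(N,\sigma)$ contains $b$ with $\neg\psi(b)$ and $\phi(a_i,b)$ for all
$i$.

Take limits of $L(T)$-types along a nonprincipal ultrafilter on $\omega$. Let
$y$ realize $\lim_i\tp(a_i/N)$, and let $y'$ realize $\lim_i\tp(a_{i+1}/Ny)$.
We have $\phi(y,b)$, and $\phi(a_j,y)$ for all $j$, hence also $\phi(y',y)$.
Since $\tp(y'/N)=\sigma(\tp(y/N))$, the map $\sigma$ extends to an automorphism
of an elementary extension of $N$ which sends $y$ to $y'$. There $\psi(b)$
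holds. But $\phi$ is equivalent in $T$ to an existential formula and
$(N,\sigma)$ is e.c., a contradiction.
\done{necessary}
\end{proof}

For the converse we start from a version of the examples of \cite{Sh}. For
$n\geq3$ let $H^n$ be the following rules in binary symbols $R_1,\dots,R_{n-1}$:
\[
\begin{array}{ll}
R_i(x,y)\wedge R_j(y,z)\to R_{i+j}(x,z) & (i+j<n),\\
R_i(x,y)\wedge R_j(y,x)\to\bot & (i+j\leq n),\\
R_i(x,x)\to\bot. &
\end{array}
\]

\begin{lemma}\label{cycles}
$H^n$ is bounded and amalgamable. In $T(H^n)$ the formula $R_1$ has an infinite
chain and no closed walk of length at most $n$.
\end{lemma}

\begin{proof}
Regard a fact $R_i(a,b)$ as an arrow of weight $i$. From a set of facts one can
derive $R_i(a,b)$ exactly when there is a walk of weight $i$ from $a$ to $b$,
and $\bot$ exactly when there is a closed walk of weight at most $n$. Thus
$k=n$ is a bound.

Let models $A$ and $B$ meet in a common substructure $C$. In a walk of weight
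less than $n$ with ends in $A$, each maximal run of arrows not belonging to $A$
lies in $B$ and has its ends in $C$. It can be replaced by one arrow of $C$.
So the union yields no new fact on $A$, and likewise none on $B$. A closed walk
of weight at most $n$ either lies in $B$ or reduces in the same way to one in
$A$. Hence the union is consistent and its closure is an amalgam. Finally,
$\omega$ with every $R_i$ interpreted as $<$ is a model of $H^n$.
\done{cycles}
\end{proof}

\begin{theorem}\label{main}
Let $H$ be the union of countably many bounded amalgamable sets of rules $H_i$,
in pairwise disjoint finite languages. There is a countable complete theory
$T_1$ with quantifier elimination such that:
\begin{enumerate}
\item $T_1$ has generic automorphisms.
\item The reduct to $L(H)$ of each model of $T_1$ is an e.c.\ model of $H$. In
particular $T_1$ is an expansion of every $T(H_i)$.
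\end{enumerate}
\end{theorem}

We first describe the expansion, and then prove the theorem in five lemmas.
Closures are taken in each $H_i$ separately, so $(*)$ holds for $H$.

Form $L^0$ by adding to $L(H)$ unary function symbols $s,s^{-1},f$ and a
$4$-ary relation symbol $D$. The universal theory $K^0$ consists of $H$ and
axioms saying that $s$ is a permutation, with inverse $s^{-1}$, which has no
finite orbit. We shall place each automorphism inside a group, whose elements
the reader may think of as its generalized powers.

\begin{definition}
Let $K'\supseteq K^0$ be a universal theory. A \underline{$K'$-flow} is a pair
$(M,\Gamma)$ as follows. $M$ is a model of $K'$. $\Gamma$ is a torsion free
divisible abelian group, written multiplicatively, with a distinguished element
$\sigma\neq1$. It acts on $M$ by automorphisms. Calling $c\in M$ a
\underline{$\gamma$-track} when $\gamma c=sc$, we require:
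\begin{itemize}
\item[{\rm(F1)}] The stabilizer of each point is $\{1\}$ or $\Gamma$.
\item[{\rm(F2)}] If $c_1,c_2,c_3,c_4$ are $\gamma$-tracks for the same $\gamma$,
then $D(c_1,c_2,c_3,c_4)$ holds if and only if some element of $\Gamma$ maps
$(fc_1,fc_2)$ to $(fc_3,fc_4)$.
\end{itemize}
\end{definition}

A flow is a two-sorted structure, with $\Gamma$ as the second sort, and the
$K'$-flows have $\forall\exists$ axioms. Any model of $K'$ becomes a
\underline{trivial} $K'$-flow if a copy of $\mathbb{Q}$ acts on it trivially.
There are then no tracks, because $s$ has no fixed point.

A \underline{twist} is a map of tuples of the form
\[
\tau(x_1,\dots,x_n)=(s^{r_1}x_{\pi(1)},\dots,s^{r_n}x_{\pi(n)}),
\]
with $r_j\in\Z$ and $\pi$ a permutation. It is a bijection and commutes with all
automorphisms. A \underline{colouring} is a map from $n$-tuples to $\{0,1,2\}$,
represented by three relation symbols and axioms saying that they form a
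partition.

Suppose $L^m$ and $K^m$ are defined. Let $\theta(x)$ be a quantifier free
$L^m$-formula and $\tau$ a twist of the same length as $x$. Call the pair
$(\theta,\tau)$ \underline{excluded} at stage $m$ if every $K^m$-flow satisfies
\[
\forall\gamma\,\forall x\,[\gamma x=\tau x\to\neg\theta(x)].
\]
Here $\gamma=1$ is allowed. Obtain $L^{m+1}$ and $K^{m+1}$ by adding, for each
such pair, a new colouring $\kappa=\kappa_{\theta,\tau}$ and the axiom
\[
\forall x\,[\theta(x)\to\kappa(x)\neq\kappa(\tau x)].
\]
Let $L_1=\bigcup_mL^m$ and $K=\bigcup_mK^m$. This is a countable universal
theory. From now on a \underline{flow} is a $K$-flow. The theory $T_1$ will be
the model companion of $K$.

The first lemma says that the colourings can always be supplied. It rests on
the familiar three-colouring of a map off its fixed points \cite{Ka}.

\begin{lemma}\label{colour}
Let $(M,\Gamma)$ be a $K^0$-flow. Suppose that for each colouring
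$\kappa=\kappa_{\theta,\tau}$ of $L_1$ we are given a $\Gamma$-invariant partial
colouring $\kappa^\circ$. Suppose that whenever $\kappa^\circ(x)$ and
$\kappa^\circ(\tau x)$ are defined and equal, $\theta(x)$ fails in every
expansion of $M$ by invariant colourings extending the partial ones. Then the
partial colourings can be extended so that $(M,\Gamma)$ is a flow.
\end{lemma}

\begin{proof}
Assume we have obtained a $K^m$-flow, and let $\kappa=\kappa_{\theta,\tau}$ be
new in $L^{m+1}$. The twist $\tau$ permutes the $\Gamma$-orbits of tuples. Well
order the uncoloured orbits. Give each such orbit $O$ in turn a colour
different from any colour already given to $\tau O$ or $\tau^{-1}O$. Suppose
that at the end $\kappa(x)=\kappa(\tau x)$. Either both tuples were coloured by
$\kappa^\circ$, or $\tau x\in\Gamma x$. In the first case $\theta(x)$ fails by
hypothesis. In the second it fails because $(\theta,\tau)$ is excluded. So we
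have a $K^{m+1}$-flow.
\done{colour}
\end{proof}

In particular every $K^m$-flow expands to a flow. The hypothesis also holds
when the coloured tuples are those lying inside some member of a family of
$L^0$-substructures, each of which is a model of $K$ with the given colours.

\begin{lemma}\label{induce}
Let $(N,\Gamma)$ be a flow and $\Delta$ a subgroup of $\Gamma$, which also acts
by automorphisms on $B\models K$. Suppose $C=B\cap N$ is a common
$\Delta$-invariant substructure on which the two actions agree, and
$\Delta\times\langle s\rangle$ acts freely on $B\setminus C$. Then some flow
$(N',\Gamma)$ extends $(N,\Gamma)$ and contains $B$ with its given action of
$\Delta$.
\end{lemma}

\begin{proof}
Let $Z$ be the quotient of $\Gamma\times(B\setminus C)$ which identifies
$(\gamma\delta,b)$ with $(\gamma,\delta b)$ for $\delta\in\Delta$. The group
$\Gamma$ acts on $N'=N\sqcup Z$. Identify $b\in B\setminus C$ with the class of
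$(1,b)$. Transport the structure of $B$ to each translate $\gamma B$; the result
depends only on the coset $\gamma\Delta$. The translate $\gamma B$ meets $N$ in
the common substructure $\gamma C$, and translates from different cosets are
disjoint outside $N$.

This defines $s$ and $f$ on $N'$. Let $D$ be the union of the relations $D$ of
these pieces. For $L(H)$ take the closure of the union of their facts. By
$(*)$ we get a model of $K^0$ which contains the pieces as substructures and on
which $\Gamma$ acts by automorphisms. Since $\Gamma\times\langle s\rangle$ acts
freely on $Z$, (F1) holds and all tracks lie in $N$, so (F2) holds too. Now
apply Lemma~\ref{colour}, keeping the colours inside each piece.
\done{induce}
\end{proof}

The next lemma is the reason for the colourings. It holds for an arbitrary
automorphism, although the axioms of $K$ do not mention a group.

\begin{lemma}\label{embed}
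Every model $(B,\sigma)$ of $K_\sigma$ embeds in a flow in such a way that
$\sigma$ is induced by the distinguished element of the group.
\end{lemma}

\begin{proof}
Let $P$ be the set of $b\in B$ such that $\sigma^kb=s^rb$ for some $k>0$ and
$r\in\Z$. Let $C$ be the $L_1$-substructure generated by $P$. Both sets are
invariant under $\sigma^{\pm1}$. We first embed $(C,\sigma)$ in a flow. If $C$
is empty any flow will do. Otherwise, by compactness, it is enough to satisfy a
finite part of the diagram of $(C,\sigma)$.

The elements mentioned in this part have the form $t(x)$, for $L_1$-terms $t$
and one tuple $x$ from $P$. If $\sigma^kb=s^rb$, then $\sigma$ acts on
$(b,\sigma b,\dots,\sigma^{k-1}b)$ as a twist. So after lengthening $x$ we have
$\sigma x=\tau x$ for a twist $\tau$. Then $\sigma(t(x))=t(\tau x)$. Hence, for
an automorphism $\sigma$, our finite part follows from $\sigma x=\tau x$ and one
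quantifier free formula $\theta(x)$, true in $B$, of some $L^m$.

If $(\theta,\tau)$ were excluded at stage $m$, its colouring would give
\[
\kappa(x)\neq\kappa(\tau x)=\kappa(\sigma x)=\kappa(x).
\]
So some $K^m$-flow contains $x'$ and $\gamma$ with $\theta(x')$ and
$\gamma x'=\tau x'$. Expand it to a flow. If $\gamma\neq1$, make $\gamma$ the
distinguished element. If $\gamma=1$, use instead the trivial flow on the same
structure. Either way the finite part is satisfied.

Thus $(C,\sigma)$ lies in a flow $(N,\Gamma)$, and we may assume $B\cap N=C$.
The infinite cyclic group $\Delta=\langle\sigma\rangle$ acts on $B$. By the
definition of $P$, and since $s$ has no finite orbit,
$\Delta\times\langle s\rangle$ acts freely on $B\setminus C$. Apply
Lemma~\ref{induce}.
\done{embed}
\end{proof}

\begin{lemma}\label{codes}
Let $(N,\Gamma)$ be an e.c.\ flow and let $a,b$ be elements of $N$.
\begin{enumerate}
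\item There is a $\sigma$-track $c$ with $f(c)=a$.
\item If $b\notin\Gamma a$, there is $p$ with $\sigma p=p$, $D(p,p,p,a)$ and
$\neg D(p,p,p,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case it suffices to extend $N$ to a $K^0$-flow containing the required
element, since Lemma~\ref{colour} then extends the colourings of $N$. We add no
facts of $L(H)$.

For (1), add a free orbit $\Gamma c$. Let $s$ act on it as $\sigma$ does, and put
$f(\gamma c)=\gamma a$. On quadruples with a new entry, define $D$ by (F2) where
(F2) applies and let it fail elsewhere. This is invariant since $\Gamma$ is
abelian.

For (2), add points $s^ip$ ($i\in\Z$), each fixed by $\Gamma$ and by $f$. The
new facts are $D(p,p,p,x)$ for $x\in\Gamma a$. No new point is a track.
\done{codes}
\end{proof}

\begin{lemma}\label{elementary}
The theory of flows has a model companion.
\end{lemma}

\begin{proof}
Let $S$ be the set of sentences true in all e.c.\ flows. By Fact~\ref{ec} we
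must show that each $(M,\Gamma)\models S$ is e.c. Let $(M',\Gamma')$ be a flow
extending it, and let $\phi$ be an existential formula with parameters from
$(M,\Gamma)$ which holds in $(M',\Gamma')$. We shall find a first order
property of the parameters which allows $\phi$ to be satisfied over any flow.

Choose finite sets $X\subseteq M'$ and $Y\subseteq\Gamma'$ containing the
parameters, and a finite set $\Phi$ of true statements about their elements
which logically implies $\phi$. We take each statement to be an equation or
inequation between two elements, the value of a function or constant symbol, a
fact or negated fact of $L(H)\cup\{D\}$, or a colour $\kappa(x)=j$. Enlarge $X$
and $\Phi$ so that:
\begin{itemize}
\item[(i)] If $\kappa_{\theta,\tau}(x)=j$ is in $\Phi$, then $\Phi$ implies
$\theta(x)$ or implies $\neg\theta(x)$.
\item[(ii)] If $c$ occurs in a statement of $\Phi$ about $D$, then $\Phi$ gives
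the value of $f(c)$.
\end{itemize}
We can arrange (i) in finitely many steps, since $\theta$ mentions only
colourings of earlier stages than $\kappa_{\theta,\tau}$. Then we arrange (ii).

We next give coordinates to the elements involved. As $\Gamma$ is divisible,
$\Gamma'=\Gamma\times\Lambda$ for some torsion free divisible $\Lambda$, which
stays fixed for the rest of the proof. For any flow $(N,\Theta)$, let
$\Lambda N$ be the union of copies $\lambda N$ of $N$ ($\lambda\in\Lambda$),
identified along the set of $\Theta$-fixed points and otherwise disjoint. Both
$\Theta\times\Lambda$ and $s$ act on it.

For $N=M$ this is the subset $\Gamma'M$ of $M'$. To see this, suppose
$a,b\in M$, the point $a$ is not fixed, and $\lambda a=b$. If $b\notin\Gamma a$,
take $p$ as in Lemma~\ref{codes}(2), which is part of $S$. By (F1),
$\lambda p=p$, and this contradicts the invariance of $D$. So $b\in\Gamma a$, and
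(F1) gives $\lambda\in\Gamma\cap\Lambda=\{1\}$.

The rest of $X$ lies in finitely many orbits $O_1,\dots,O_l$ of
$\Gamma'\times\langle s\rangle$. By (F1) each has one of three forms:
\begin{itemize}
\item $\Z$, where $\Gamma'$ acts trivially and $s$ is the successor;
\item $\Gamma'\times\Z$, where $s(\gamma,j)=(\gamma,j+1)$;
\item $\Gamma'\times\{0,\dots,r-1\}$, where $s(\gamma,j)=(\gamma,j+1)$ for
$j<r-1$ and $s(\gamma,r-1)=(\gamma\eta,0)$, for some $\eta\neq1$.
\end{itemize}
In the last two forms $\Gamma'$ acts by multiplication on the first coordinate.

Let $e$ list the elements of $M$ and $\Gamma$ which occur as coordinates of the
members of $X\cup Y$ and of the elements $\eta$. (Members of $M$ get the
$\Lambda$-coordinate $1$.) Given any flow $(N,\Theta)$ and a tuple $d$ of the
same sorts as $e$, repeat the description above with $N,\Theta,d$ in place of
$M,\Gamma,e$, keeping the coordinates from $\Lambda$ and $\Z$. We obtain a set
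$N[d]\supseteq\Lambda N$ with commuting actions of $\Theta\times\Lambda$ and
$s$. We also obtain copies $x^d$ of the $x\in X\cup Y$, copies $\eta^d$, and a
copy $\Phi^d$ of $\Phi$. Thus $M[e]=\Gamma'M\cup O_1\cup\dots\cup O_l$ and
$x^e=x$.

Call a value of $f$, a colour, or a fact of $L(H)\cup\{D\}$
\underline{prescribed} if it is a translate under $\Theta\times\Lambda$ of one
which holds in $N$ or is asserted by $\Phi^d$. Equip $N[d]$ as follows.
\begin{itemize}
\item $f(w)$ is the prescribed value if there is one, and otherwise is $w$.
\item The relations of $L(H)$ are the closure of the prescribed facts.
\item $D$ is given by (F2) on the quadruples to which (F2) applies. On the
others it holds just when it is prescribed.
\item $\kappa^\circ$ consists of the prescribed colours.
\end{itemize}
Call $d$ \underline{good} if these four conditions hold.
\begin{itemize}
\item[(a)] Each $\eta^d\neq1$, and neither $f$ nor any colouring has two
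prescribed values at the same argument.
\item[(b)] The prescribed facts of $L(H)$ are consistent.
\item[(c)] The relations of $L(H)\cup\{D\}$ induce on $N$ its own relations, and
all statements of $\Phi^d$ other than colours hold.
\item[(d)] If $\kappa=\kappa_{\theta,\tau}$, the statement $\kappa(x)=j$ is in
$\Phi$, and $\kappa^\circ(\tau x^d)=j$, then $\Phi$ implies $\neg\theta(x)$.
\end{itemize}

\begin{claim}\label{good}
\begin{enumerate}
\item The tuple $e$ is good in $(M,\Gamma)$.
\item One formula $\chi$ defines the good tuples in every flow.
\item If $d$ is good, then $\Phi^d$ holds in a flow extending $(N,\Theta)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Everything prescribed in $M[e]$ is true in $M'$. This gives (a), (b) and,
with (i), also (d). The closure of the prescribed facts consists of facts true in
$M'$, and it includes those of $M$ and those asserted by $\Phi$. So only the part
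of (c) about $D$ remains. Consider a quadruple which lies in $M$ or occurs in a
statement of $\Phi$ about $D$. By (ii), $f$ has the same values on its entries
in $M[e]$ as in $M'$. If (F2) applies to it, the two structures therefore agree
about $D$. If not, $D$ is prescribed for it exactly when it holds in $M'$.

(2) For a colouring, or a set $H_i$, whose symbols do not occur in $\Phi$, the
conditions hold automatically. Indeed the prescribed statements are then just
those of the copies $\lambda N$, these agree on their common part, and $(*)$
applies. So only finitely many symbols need attention.

Let $E$ consist of the group $\Lambda$ and of $\Z$ with its successor. The set
$N[d]$, its two actions, the elements $x^d$, and the prescribed statements in
these finitely many symbols are interpretable in the disjoint union of
$(N,\Theta,d)$ with $E$. The interpreting formulas do not depend on
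$(N,\Theta,d)$. Here ``is a translate of'' is first order because the group is a
sort. As $H_i$ is bounded and its language is finite, a fact or $\bot$ is
derivable exactly when one of finitely many finite patterns of prescribed facts
occurs. So closure and consistency are definable as well. Now apply
Fact~\ref{fv}.

(3) By (a), $f$ is well defined and $s$ has no finite orbit. All our definitions
are invariant under $\Theta\times\Lambda$, and (F1) and (F2) hold by
construction. With (b) and (c) this shows that $(N[d],\Theta\times\Lambda)$ is a
$K^0$-flow in which each $\lambda N$ is a substructure.

We check the hypothesis of Lemma~\ref{colour}. Let
$\kappa=\kappa_{\theta,\tau}$ and $\kappa^\circ(w)=\kappa^\circ(\tau w)$. If $w$
lies in some $\lambda N$, then $\theta(w)$ fails because $N\models K$. Otherwise
$w$ is a translate of some $x^d$ whose colour is given in $\Phi^d$. By (d),
$\Phi$ implies $\neg\theta(x)$. Any expansion by invariant colourings extending
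the partial ones satisfies $\Phi^d$, hence $\neg\theta(x^d)$, hence
$\neg\theta(w)$. So Lemma~\ref{colour} yields the required flow.
\done{good}
\end{proof}

The parameters of $\phi$ occur in $e$, so we may write it as $\phi(e)$. By parts
(2) and (3) of the claim, $\forall d\,[\chi(d)\to\phi(d)]$ holds in every e.c.\
flow and so belongs to $S$. By part (1), $\phi(e)$ holds in $(M,\Gamma)$.
\done{elementary}
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}}:
Let $T_1$ be the set of $L_1$-sentences true in all e.c.\ flows. Let $T^*$ be the
set of $L_1\cup\{\sigma\}$-sentences true in them, where $\sigma$ is read as the
action of the distinguished element.

We begin with $T_1$. Lemma~\ref{induce}, with $\Delta=\{1\}$ and $C=N$, shows
that the $L_1$-reduct of an e.c.\ flow is an e.c.\ model of $K$. By
Lemma~\ref{elementary} and compactness, every model of $T_1$ is an elementary
substructure of such a reduct, and so is e.c. Every model of $K$ is a trivial
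flow, and so embeds in a model of $T_1$. Hence $T_1$ is the model companion of
$K$. Lemma~\ref{induce}, with $\Delta=\{1\}$ and $N$ a trivial flow, shows that
$K$ has amalgamation. So $T_1$ is complete and eliminates quantifiers.

For (2), let $N\models T_1$ and let $B\models H$ extend its reduct. Place each
point of $B\setminus N$ on its own new $s$-orbit, let $f$ fix all new points, and
add no further facts. Lemma~\ref{colour}, applied to the trivial flow, makes this
a model of $K$ extending $N$. As $N$ is e.c., its reduct is e.c.\ in $B$. An
extension which is only a model of one $H_i$ becomes a model of $H$ when no new
facts are added in the other languages. So $T_1\supseteq T(H_i)$.

For (1) we show that $T^*$ is model complete. Work in an e.c.\ flow
$(N,\Gamma)$. Let $Q(x_1,x_2,x_3,x_4)$ say that some element of $\Gamma$ maps
$(x_1,x_2)$ to $(x_3,x_4)$. By (F2) and Lemma~\ref{codes}(1), it is equivalent to
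\[
\exists c_1c_2c_3c_4\Big[\bigwedge_{j=1}^4(\sigma c_j=sc_j\wedge fc_j=x_j)
\wedge D(c_1,c_2,c_3,c_4)\Big],
\]
and $\neg Q$ is equivalent to the same formula with $\neg D$. So both are
existential in $L_1\cup\{\sigma\}$.

Take any $o$ with $\sigma o\neq o$; tracks provide such points. By (F1) we may
represent each $\gamma\in\Gamma$ by $z_\gamma=\gamma o$. The representatives are
the $z$ with $Q(o,o,z,z)$. We have $z_1=o$ and $z_\sigma=\sigma o$, and
\[
\gamma x=y\iff Q(o,x,z_\gamma,y),\qquad
\gamma\delta=\epsilon\iff Q(o,z_\delta,z_\gamma,z_\epsilon).
\]
By Lemma~\ref{elementary}, each $L_1\cup\{\sigma\}$-formula is equivalent in
e.c.\ flows to an existential formula of the two-sorted language. Write the
latter with unnested atomic formulas, make these replacements, and quantify $o$
existentially. The result is an equivalent existential
$L_1\cup\{\sigma\}$-formula. Thus $T^*$ is model complete.

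Finally $K_\sigma\subseteq(T_1)_\sigma\subseteq T^*$, and by Lemma~\ref{embed}
every model of $K_\sigma$ embeds in a model of $T^*$. So $T^*$ is the model
companion of $(T_1)_\sigma$.
\done{main}

\medskip
Applying Theorem~\ref{main} to $H^n$, with $n\geq3$ at least as large as every
member of $W$, completes the proof of Theorem~\ref{walks}. More is true: the
expansion does not raise the level of a theory in the hierarchy.

\begin{theorem}\label{levels}
In Theorem~\ref{main}, if $m\geq3$ and no $T(H_i)$ has $\SOP_m$, then the theory
$T_1$ constructed above does not have $\SOP_m$. Consequently, for each $n\geq3$
there is a countable complete theory with generic automorphisms which has
$\SOP_n$ but not $\SOP_{n+1}$.
\end{theorem}

\begin{proof}
Suppose $\phi$ has an infinite chain $\langle a_j:j<\omega\rangle$ in a model of
$T_1$. We may take it indiscernible. Let $A_j$ be the substructure generated by
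$a_j$, enumerated by terms. By indiscernibility any two of the $A_j$ meet in the
set $C$ of entries which do not depend on $j$. As the function symbols are unary,
unions of the $A_j$ are substructures.

Define the \underline{$m$-wheel} to be the set $A_0\cup\dots\cup A_{m-1}$ with
its functions and the following facts. Each \underline{link} $A_j\cup A_{j+1}$,
with $j$ taken modulo $m$, carries the facts copied from $A_0\cup A_1$, and there
are no others. Since $m\geq3$, two links meet in a single $A_j$ or in $C$, and
they agree there.

Every formula of $\tp_{L(H_i)}(A_0,A_1)$ has an infinite chain, and hence a
closed walk of length $m$. By compactness the $L(H_i)$-reduct of the wheel maps
homomorphically into a model of $H_i$, with each link embedded. So the facts of
$L(H)$ are consistent and their closure changes no link. Lemma~\ref{colour},
applied to the trivial flow, now completes the wheel to a model of $K$. Embed it
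in a model of $T_1$. By quantifier elimination, $a_0,\dots,a_{m-1}$ becomes a
closed walk for $\phi$. This proves the first assertion.

For the second it remains to see that $T(H^n)$ does not have $\SOP_{n+1}$. Form
the $(n+1)$-wheel of an indiscernible sequence in a model of $T(H^n)$. Say that
an arrow crosses link $j$ if it has one end in $A_j\setminus C$ and the other in
$A_{j+1}\setminus C$. If the arrows crossing one link are deleted, what remains
maps homomorphically into the original sequence, with each other link embedded.
A closed walk of weight at most $n$ would leave some link uncrossed, so there is
none. A walk of weight less than $n$ leaves two links uncrossed. One of them
differs from any given link, so the walk derives no new fact on that link. Thus
the closure of the wheel is a model of $H^n$ with the same links, and we finish
by quantifier elimination as before.
\done{levels}
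\end{proof}

Cycles are only one kind of forbidden configuration. Call a nonempty finite
relational structure \underline{connected} if each point occurs in a fact and the
facts cannot be divided into two nonempty sets with no point in common. A
structure \underline{omits} a set $\mathcal F$ of structures if it receives no
homomorphism from a member of $\mathcal F$.

\begin{theorem}\label{universal}
There is a countable complete theory $T$ with quantifier elimination and generic
automorphisms which has the following property. Let $L$ be any finite relational
language and $\mathcal F$ any finite set of finite connected $L$-structures. Then,
up to renaming symbols, each model of $T$ has an $L$-reduct which omits
$\mathcal F$ and embeds every finite $L$-structure omitting $\mathcal F$. In
particular $T$ has $\TP_2$, every $\SOP_n$, and the $k$-independence property for
every $k$.
\end{theorem}

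\begin{proof}
There are countably many pairs $(L,\mathcal F)$. By Theorem~\ref{main} it is
enough to find, for each, a bounded amalgamable set of rules in a larger finite
language such that the $L$-reducts of its models are exactly the structures
omitting $\mathcal F$. We name the pieces of the forbidden structures, an idea
from \cite{CSS} and \cite{HN}.

Let $F\in\mathcal F$, and use its points as variables. For a nonempty set $P$ of
facts of $F$, let $\partial P$ list the points which occur both in $P$ and in a
fact outside $P$. If $P$ is a proper subset, then $\partial P$ is nonempty and we
add a symbol $R_P(\partial P)$. If $P$ contains all the facts, read
$R_P(\partial P)$ as $\bot$. The rules are
\[
\alpha\to R_{\{\alpha\}}(\partial\{\alpha\}),\qquad
R_P(\partial P)\wedge R_{P'}(\partial P')\to R_{P\cup P'}(\partial(P\cup P')),
\]
for facts $\alpha$ of $F$ and disjoint $P,P'$.

No new $L$-fact is ever derived. By induction on derivations, $R_P(a)$ is
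derivable from a set of facts exactly when there are a partition of $P$ into
pieces $P_j$ and a map $h$ on the points of the $\partial P_j$ such that
$h(\partial P)=a$ and each $R_{P_j}(h\partial P_j)$ is given or follows from a
given fact by a rule of the first kind. Hence the rules are bounded, and an
$L$-structure is consistent exactly when it omits $\mathcal F$.

For amalgamation, let models $A$ and $B$ meet in a common substructure. Consider
such a derivation from their union, either of $\bot$ or of $R_P(a)$ with $a$ in
$A$. The fact for each piece holds in $A$ or in $B$. Let $P'$ be the union of the
pieces whose fact does not hold in $A$. If $P'$ is nonempty, then
$R_{P'}(h\partial P')$ holds in $B$; in particular it is not $\bot$. Each point of
$\partial P'$ lies in $\partial P$ or in the boundary of one of the other pieces,
so $h$ maps it into $A$. Thus $R_{P'}(h\partial P')$ holds in $A$ as well, and the
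conclusion is derivable within $A$. By symmetry the closure of the union is an
amalgam.

For $\SOP_n$ let $\mathcal F$ consist of the directed cycle of length $n$. For the
$k$-independence property take one $(k+1)$-ary symbol and $\mathcal F=\emptyset$.
For $\TP_2$ forbid $\{R(x,y),R(x,y'),E(y,y')\}$. This configuration is omitted by
an array in which $E$ joins the distinct members of each row, together with one
point $R$-related to each transversal. So $R(x,y)$ has $\TP_2$.
\done{universal}
\end{proof}

Neither the expansion nor the bound can be dropped from Theorem~\ref{main}. The
random graph itself does not have generic automorphisms \cite{Ki}. The rules for
a strict partial order are amalgamable but not bounded, and by Fact~\ref{ks} no
expansion of the generic partial order has generic automorphisms. Also, by
Kikyo's theorem, $(T_1)_\sigma$ fails amalgamation whenever $T_1$ is unstable.

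Two earlier papers use related devices. Laskowski and Pal \cite{LP} obtain model
companions for some ordered structures by adding axioms on the automorphism. In
our construction nothing is assumed of $\sigma$; the restrictions come from the
colourings in the base language. Chernikov \cite{Ch} adds generic colours,
constrained along a free group action, to a stable group without the f.c.p., in
order to rule out invariant measures. Our colours instead rule out certain
solutions of the equations $\sigma x=\tau x$.

To sum up, generic automorphisms are incompatible with an order property that
forbids closed walks of infinitely many lengths. They are compatible with each
order property that forbids finitely many, they occur at each exact level
$\SOP_n$, and they coexist with $\TP_2$ and all the higher independence
properties. We have not characterized the theories which have an expansion with
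generic automorphisms. In particular we do not know whether every
$\aleph_0$-categorical theory without the strict order property has one.

\begin{thebibliography}{BGS}
\bibitem[BGS]{BGS} J. T. Baldwin, R. Grossberg and S. Shelah, Transfering
saturation, the finite cover property, and stability, {\em Journal of Symbolic
Logic} {\bf 64}, 1999, pages 678--684.
\bibitem[BS]{BS} J. T. Baldwin and S. Shelah, Model companions of $T_{\rm Aut}$
for stable $T$, {\em Notre Dame Journal of Formal Logic} {\bf 42}, 2001, pages
129--142.
\bibitem[BK]{BK} \"O. Beyarslan and P. Kowalski, Melnikov residuals and
stationary amalgamation in PAC fields, arXiv:2611.21508, 2026.
\bibitem[CH]{CH} Z. Chatzidakis and E. Hrushovski, Model theory of difference
fields, {\em Trans. Amer. Math. Soc.} {\bf 351}, 1999, pages 2997--3071.
\bibitem[CP]{CP} Z. Chatzidakis and A. Pillay, Generic structures and simple
theories, {\em Annals of Pure and Applied Logic} {\bf 95}, 1998, pages 71--92.
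\bibitem[CSS]{CSS} G. Cherlin, S. Shelah and N. Shi, Universal graphs with
forbidden subgraphs and algebraic closure, {\em Advances in Applied Mathematics}
{\bf 22}, 1999, pages 454--491.
\bibitem[Che]{Ch} A. Chernikov, A counterexample to Petrykowski's conjecture,
arXiv:2609.05711, 2026.
\bibitem[FV]{FV} S. Feferman and R. L. Vaught, The first order properties of
products of algebraic systems, {\em Fundamenta Mathematicae} {\bf 47}, 1959,
pages 57--103.
\bibitem[Ho]{Ho} W. Hodges, {\bf Model Theory}, Cambridge University Press, 1993.
\bibitem[HN]{HN} J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il, Homomorphism and
embedding universal structures for restricted classes, {\em Journal of
Multiple-Valued Logic and Soft Computing} {\bf 27}, 2016, pages 229--253.
\bibitem[Ka]{Ka} M. Kat\v{e}tov, A theorem on mappings, {\em Comment. Math. Univ.
Carolinae} {\bf 8}, 1967, pages 431--433.
\bibitem[Ki]{Ki} H. Kikyo, Model companions of theories with an automorphism,
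{\em Journal of Symbolic Logic} {\bf 65}, 2000, pages 1215--1222.
\bibitem[KS]{KS} H. Kikyo and S. Shelah, The strict order property and generic
automorphisms, {\em Journal of Symbolic Logic} {\bf 67}, 2002, pages 214--216.
\bibitem[LP]{LP} M. C. Laskowski and K. Pal, Model companion of ordered theories
with an automorphism, arXiv:1305.7501, 2013.
\bibitem[Sh]{Sh} S. Shelah, Toward classifying unstable theories, {\em Annals of
Pure and Applied Logic} {\bf 80}, 1996, pages 229--255.
\end{thebibliography}
\end{document}
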